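\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\roman*),topsep=2pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Cbar}{\overline{\mathcal C}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\s}{\mathfrak s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\I}{\mathrm I}
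\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Contact homology and cubes of perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pardon's theorem that the moduli spaces defining contact homology carry coherent rational virtual counts. The counts are extracted from an acyclic complex of perturbations, so no compatible system of charts or of perturbations has to be chosen.
\end{abstract}

The main theorem of Pardon \cite{P} provides the curve counts needed to define the contact homology of Eliashberg--Givental--Hofer \cite{EGH}. This paper gives a short proof of that theorem in full: for all four setups, for cobordisms which need not be exact, and for all energies at once. From \cite{P} we take the definitions which enter the statement. The analytic results we quote are SFT compactness, the exponential estimate for long cylinders, and linear Fredholm theory; they are listed in \S\ref{inputs}.

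The natural way to count is to perturb each moduli space, extending the perturbations already chosen on its boundary. This meets two obstacles. Extension requires control of corners of every codimension. Moreover, a perturbation which is small enough for one moduli space need not be small enough for the infinitely many others in whose boundary that space appears.

We never extend a perturbation from the boundary; we only restrict perturbations to strata and take their products. In place of a bound on its size, a perturbation $\nu$ carries a compact open set of solutions of $\bar\partial+r\nu=0$, $0\leq r\leq1$, which at $r=0$ is the original moduli space. This structure survives restriction, products, and scaling toward zero. Thanks to scaling, transverse cubes of such perturbations form an acyclic complex (Proposition \ref{acyclic}). The coherent counts then come from one induction, each step of which fills in a cycle (\S\ref{thetasec}). No theory of virtual chains is used, and solution spaces need to be manifolds with boundary only in dimension one.

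\begin{remark}[Earlier constructions]
The proof in \cite{P} builds implicit atlases, shows that all their corners are cell-like, and applies the theory of homotopy sheaves and virtual cochains of \cite{Pvfc}. Bao--Honda \cite{BH} construct contact homology and its maps for exact cobordisms from semi-global Kuranishi charts, through a direct limit over action bounds. Ishikawa \cite{Ish} constructs Kuranishi structures for symplectic field theory in all genera. Chanda--Hirschi \cite{CH} construct global Kuranishi charts and a flow category in genus zero. The problem of smallness mentioned above is the ``running out'' problem of Fukaya--Oh--Ohta--Ono \cite[\S7.2]{FOOO}.
\end{remark}

\begin{remark}[Sources of the techniques]
Multisections, and the stabilization of domains by submanifolds of codimension two, are due to Fukaya--Ono \cite{FO}; for weighted multisections see \cite{CMS}. Our perturbation terms have the same shape as those in \cite[\S3]{P}. The induction in \S\ref{thetasec} is an acyclic models argument, adapted from the lifting argument for the module $\QQ[\SSS]$ in \cite[\S4]{P}; geometrically it attaches outer collars, as in \cite{FOOOb}. Symmetric cubical chains appear in related roles in Abouzaid \cite{Ab} and Abouzaid--Groman--Varolgunes \cite{AGV}. Gluing by a boundary value problem on the neck follows Kronheimer--Mrowka \cite[\S\S18--19]{KM} and Robbin--Ruan--Salamon \cite{RRS}. The contribution here is the complex of Definition \ref{cubedef} and the observation that its acyclicity suffices.
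\end{remark}

\section{Statement of results}

\subsection{Conventions}

Chain complexes are over $\QQ$. Orientation lines are graded and obey the Koszul sign rule, and boundaries are oriented with the outward normal first. We write $S^1=\RR/2\pi\ZZ$, and $H^k$ for the $L^2$ Sobolev spaces. A \emph{box} is a finite product of intervals.

\subsection{The four setups}

A \emph{datum} $\D$ is one of the following.
\begin{enumerate}[label=(\Roman*)]
\item A closed manifold $Y$ with a non-degenerate contact form $\lambda$ and a $d\lambda$-compatible complex structure on $\ker\lambda$. Curves map to the symplectization $\RR\times Y$.
\item A symplectic cobordism $X$ with a tame almost complex structure, whose positive and negative ends are modelled on data of type (I).
\item A family of data of type (II), parameterized by $\tau\in[0,1]$ and constant near infinity.
\item A family $X^{02,\tau}$ of data of type (II) with fixed ends, $\tau\in[0,\infty)$, which for large $\tau$ is obtained by joining cobordisms $X^{01}$ and $X^{12}$ along a neck of length $\tau$. The value $\tau=\infty$ stands for the split cobordism.
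\end{enumerate}
The \emph{boundary data} of $\D$ are the data of lower type which it contains: its contact ends, and the cobordisms at the endpoints of the parameter interval.

\subsection{Main result}

The moduli spaces $\Mbar(T)$ are indexed by a category $\SSS(\D)$ of decorated trees. Each $T$ has a virtual dimension, an orientation line $\oo_T$, and a decomposition into factors $T_i$. We write $d(T)$ for the product of the covering multiplicities of the orbits on its interior edges. A morphism $f:T'\to T$ of codimension one has a boundary map $\partial_f:\oo_T\to\oo_{T'}$. These notions are recalled in \S\ref{modulisec}.

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{main}
For every datum $\D$ there is a set $\Theta(\D)$, and for $\theta\in\Theta(\D)$ and $T\in\SSS(\D)$ there are counts $\#\Mbar(T)^\vir_\theta\in(\oo_T^\vee\otimes\QQ)^{\Aut T}$, with the following properties.
\begin{enumerate}
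\item The sets and the counts are functorial under isomorphisms of data.
\item The set $\Theta_\I$ is non-empty, and passing to boundary data gives natural surjections
\begin{gather*}
\Theta_\II\to\Theta_\I^+\times\Theta_\I^-,\qquad
\Theta_\III\to\Theta_\II^0\times_{\Theta_\I^+\times\Theta_\I^-}\Theta_\II^1,\\
\Theta_\IV\to\Theta_\II^{02}\times_{\Theta_\I^0\times\Theta_\I^2}\bigl(\Theta_\II^{01}\times_{\Theta_\I^1}\Theta_\II^{12}\bigr).
\end{gather*}
\item The count vanishes unless $\vdim T=0$.
\item If $\Mbar(T)$ is weakly regular of dimension zero, the count is its signed number of points. If $\Mbar(T)$ is empty, the count is zero.
\item The product formula and the master equation hold:
\[
\#\Mbar(T)^\vir_\theta=\frac1{d(T)}\prod_i\#\Mbar(T_i)^\vir_\theta,\qquad
\sum_{\substack{f:T'\to T\\ \codim f=1}}\frac1{|\Aut f|}\,\#\Mbar(T')^\vir_\theta\circ\partial_f=0.
\]
Factors belonging to boundary data are counted using the image of $\theta$ under \textup{(ii)}.
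\end{enumerate}
\end{theorem}

The contact homology functor is deduced from this statement in \cite[\S1.7]{P}. Our sets $\Theta$ differ from those of \cite{P}, and we do not compare the two systems of counts.

\section{Moduli spaces of pseudo-holomorphic curves}\label{modulisec}

In this section we recall the moduli spaces and place them in spaces of smooth buildings.

\subsection{Trees and buildings}

The definitions here are those of \cite[\S\S2.1--2.3]{P}. An object $T\in\SSS(\D)$ is a directed tree with one input edge and some output edges; in (III) and (IV) it is a possibly empty forest of such trees. Edges carry Reeb orbits, external edges carry basepoints on their orbits, and vertices carry a target and a homotopy class. The set of vertices whose target is a symplectization is $V_s(T)$. In (III) and (IV) there is also a label $\s(T)$, which is an endpoint or the interior of the parameter interval.

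A morphism $f:T'\to T$ contracts interior edges, may absorb vertices into a cobordism, and may move $\s$ from an endpoint to the interior. It also includes paths between basepoints. We write $\Aut f$ for the automorphism group of $T'$ over $T$, and $\codim f=\vdim T-\vdim T'$. Sums over morphisms into $T$ run over isomorphism classes over $T$.

A holomorphic building of type $T$ consists of a punctured nodal holomorphic curve of genus zero for each vertex, asymptotic markers for the external edges, and matching isomorphisms of tangent circles for the interior edges. Buildings are taken modulo reparameterization and modulo a separate translation for each vertex in $V_s(T)$. The stable ones form $\M(T)$, and
\[
\Mbar(T)=\bigsqcup_{f:T'\to T}\M(T')/\Aut f.
\]

An object is \emph{maximal} if every morphism out of it is an isomorphism. Cutting the interior edges of $T$ expresses it as a concatenation of maximal objects $T_i$, its \emph{factors}, which belong to $\D$ or to its boundary data. The factors are the single vertices, except that when $\s(T)$ is an open interval the cobordism vertices together form one factor. A morphism into $T$ is the same as a morphism into each factor, and
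\begin{equation}\label{product}
\Mbar(T)=\prod_i\Mbar(T_i)\Big/\prod_{e\text{ interior}}\ZZ/d_e,
\end{equation}
where $d_e$ is the multiplicity of the orbit on $e$ and the group changes markers.

Call $T$ \emph{effective} if $\Mbar(T)\neq\varnothing$. This holds if and only if all factors of $T$ are effective, and it passes from the source of a morphism to its target. We give all other objects the count zero. \emph{From now on every object is effective.}

\subsection{Gluing parameters and orientations}

For $f:T'\to T$, let $G_f$ be the space of ways of gluing the targets of $T'$ to obtain those of an object between $T'$ and $T$ \cite[\S2.5]{P}. A point records the lengths $g_e\in(0,\infty]$ inserted at the contracted edges and the heights at which vertices are absorbed into cobordisms. It also records $\tau$ if $f$ moves $\s$ off an endpoint. The space $G_f$ is locally compact and metrizable, and its basepoint $0$ means that nothing is glued.

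Let $\oo_T^\circ$ be the orientation line of the linearized Cauchy--Riemann operator. As in \cite[\S2.13]{P},
\[
\oo_T=\oo_T^\circ\otimes(\oo_\RR^\vee)^{\otimes V_s(T)}\otimes\oo_{\s(T)}.
\]
Linear gluing identifies $\oo_{T'}^\circ$ with $\oo_T^\circ$. The translations and the parameter which distinguish $T'$ from $T$ are coordinates on $G_f$, so $\oo_T=\oo_{G_f}\otimes\oo_{T'}$. When $\codim f=1$, contraction with the outward normal defines $\partial_f$.

\begin{lemma}\label{corners}
If $\codim f=1$, then $G_f$ is a half-open interval near $0$. If $\codim f=2$, then $f$ has exactly two factorizations into morphisms of codimension one, and the two composite boundary maps $\oo_T\to\oo_{T'}$ are opposite.
\end{lemma}

\begin{proof}
Define a polyhedral cone $\hh(T')$ as follows. Give each symplectization vertex a real height, and place the cobordism at height $0$. If $\s(T')$ is an endpoint, add a variable $\eta\geq0$; if $\s(T')=\{\infty\}$, place $X^{01}$ at height $\eta$ and $X^{12}$ at height $0$. Require that heights weakly decrease along edges, and that a vertex mapping to the positive end of a cobordism lie weakly above that cobordism.

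A point of this cone determines a morphism out of $T'$: contract the edges whose ends have equal height, absorb the vertices at the height of a cobordism, and make $\s$ the open interval if $\eta=0$. Conversely, pulling back heights along $f$ embeds $\hh(T)$ as the face on whose interior this morphism is $f$. Thus morphisms out of $T'$ correspond to faces. Counting variables shows that this face has codimension $\codim f$.

Differences of heights are gluing lengths. The variable $\eta$ is $\tau$ at the endpoint $\infty$, and minus the logarithm of the distance to a finite endpoint. So near $0$, the space $G_f$ is the interior of the pointed cone $\hh(T')/\operatorname{span}\hh(T)$, with a stratum added at infinity along each nonzero face. In codimension one this cone is a ray. In codimension two it has two edges. These give the two factorizations, and the composite boundary maps contract with vectors along the two edges in opposite orders.
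\end{proof}

\subsection{Analytic input}\label{inputs}

We use the following results.
\begin{enumerate}[label=(\Alph*)]
\item \emph{Compactness} \cite[Theorems 10.1--10.3]{BEHWZ}. Each $\Mbar(T)$ is compact, and there are finitely many isomorphism classes of effective $T'\to T$.
\item \emph{Long cylinders} \cite[Theorems 1.1--1.3]{HWZ}. Fix a Reeb orbit $\gamma$ and a bound on Hofer energy. There are $\delta_0>0$, $s_0$ and $C_j$ with the following property. Let $u:[0,\ell]\times S^1\to\RR\times Y$ be holomorphic, obey the energy bound, and have sufficiently small $d\lambda$-area, and suppose its loops wind like $\gamma$ in a sufficiently small neighborhood of $\gamma$. Then the $j$-th derivatives of the difference between $u$ and some parameterized trivial cylinder over $\gamma$ are at most $C_je^{-\delta_0\min(s,\ell-s)}$ for $s_0\leq s\leq\ell-s_0$. The same holds for half-infinite cylinders. It also holds for cylinders mapping to a small ball, with a constant map in place of the trivial cylinder \cite[\S4.7]{MS}.
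\item \emph{Linear theory} \cite{LM,FH,BM}. With small positive weights, the linearized operator of a building of type $T$ with $k$ nodes is Fredholm. If we include variations of the domain and of $\tau\in\s(T)$ and divide by translations, its index is $\vdim T-2k$. Its cokernel is spanned by smooth forms supported away from nodes and punctures. Pregluing kernel elements of stabilized operators defines associative isomorphisms of orientation lines.
\end{enumerate}
Weak regularity means that the operator in (C) is surjective at every point of $\Mbar(T)$.

\subsection{Smooth buildings}

A \emph{smooth building} is defined like a holomorphic one, except that the maps are only required to be smooth and to approach trivial cylinders exponentially in all derivatives. Nodes and punctures are called \emph{special points}. A smooth building is \emph{stable} if every irreducible component with fewer than three special points contains a point where the map is an immersion; at a symplectization vertex we ask this of its projection to $Y$.

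For holomorphic buildings this is the usual stability. Indeed, a non-constant holomorphic map is somewhere an immersion. If the projection of a holomorphic curve to $Y$ is nowhere an immersion, the curve is constant or covers a trivial cylinder, and a cover with two punctures is itself a trivial cylinder.

Let $Z(T)$ be defined like $\Mbar(T)$, using stable smooth buildings of effective types. We topologize it by the neighborhoods which define the Gromov topology \cite[\S2.9]{P}, asking for $C^\infty$ closeness on thick parts. Thus $x_i\to x$ means the following:
\begin{itemize}
\item after adding marked points, the domains converge in Deligne--Mumford space;
\item the targets are glued with parameters tending to $0$, and $\tau$ converges;
\item the maps converge in $C^\infty$ away from the special points;
\item small neighborhoods of the special points, and the necks which replace them, are mapped near the corresponding points or trivial cylinders;
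\item the \emph{discrete data} converge. These are the markers, the matching isomorphisms, and the morphism from the type to $T$. At a glued edge, the gluing angle must converge to the matching isomorphism.
\end{itemize}
By elliptic regularity, $\Mbar(T)\subseteq Z(T)$ has its usual topology. Formula \eqref{product} holds for $Z$. A morphism $T'\to T$ induces a proper map $Z(T')\to Z(T)$, which locally is a finite union of inclusions of closed strata.

\subsection{Anchors}\label{anchorsec}

A \emph{field} is an object, such as a submanifold or a form, given on all the targets of $\D$. It must be $\RR$-invariant on symplectizations, and far out in the ends of a cobordism it must agree with its values on the symplectizations. We need fields only for $\tau$ near a given value. Near a finite value we identify the nearby cobordisms by diffeomorphisms which are translations in the ends. Near $\infty$, a field on the split cobordism descends to $X^{02,\tau}$.

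Let $D$ be a field of closed submanifolds of codimension two, with boundary and corners allowed. Let $U_D\subseteq Z(T)$ consist of the buildings such that:
\begin{itemize}
\item their Reeb orbits and nodes miss $D$;
\item they meet $D$ transversally and only in its interior;
\item the intersection points, called \emph{anchors}, stabilize the domain.
\end{itemize}
This set is open, and the number of anchors is locally constant on it. A \emph{labelling} is an ordering of the anchors on each tree. Labelled buildings have no automorphisms, and they form a space $\tilde U_D$ whose quotient by relabelling is $U_D$. Anchors continue uniquely to nearby buildings, so labelled spaces for different $D$ are locally identified. A \emph{germ at a building} will always be a germ on a labelled space.

Join the components of each tree at the interior edges, and mark the anchors and external punctures. This gives an isomorphism $\phi$ from the domain $C$ of each tree of a labelled building onto a fiber of the universal curve $\Cbar$ over Deligne--Mumford space. Let $\alpha$ be a field of $2$-forms on the product of $\Cbar$ with the target, vanishing near the nodes and punctures of the fibers. We obtain a continuous function
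\[
I_\alpha=\int_C(\phi,u)^*\alpha
\]
on labelled buildings, where $u$ is the map. We call the $I_\alpha$, together with $e^{-\tau}$, the \emph{observables}.

\begin{lemma}\label{anchors}
\begin{enumerate}
\item Finitely many buildings with the same $\tau$ always lie in a common $U_D$.
\item Among labelled buildings with given numbers of anchors, the observables determine a building up to finitely many choices of discrete data.
\item The space $Z(T)$ is Hausdorff.
\item A building without nodes has no nontrivial automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On each unstable component choose three immersed points, all with distinct images, and put a small disc of codimension two through each image, transverse to the curve. For symplectization vertices do this in $Y$ and take the product with $\RR$. By Sard's theorem we may move the discs slightly so that they are transverse to all components, their boundaries miss the curves, and they miss the orbits and nodes. Continue the $\RR$-invariant pieces into the ends of the cobordisms, starting so far out that the cobordism components miss them.

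(ii) Take $\alpha$ to be a function times a fiberwise area form, supported over a small open set of $\Cbar$. These observables determine the fiber of $\Cbar$ and the target of each component. They also determine the map on cobordism components, and its projection to $Y$ on symplectization components. Forms $ds\wedge\beta$, with $s$ the height and $\beta$ a $1$-form on $\Cbar$, then determine the differential of the height. So the maps are determined up to translation.

(iii) By (ii) and the convergence of discrete data, limits in the first countable space $\tilde U_D$ are unique. Hence $\tilde U_D$ and its quotient $U_D$ are Hausdorff. Now use (i) and the continuity of $\tau$.

(iv) An automorphism has finite order, since it is determined by its action on the anchors. On a top component it fixes the input puncture and the marker there, so it is the identity. It therefore fixes the other punctures of that component. By the matching isomorphisms, it fixes a tangent direction at the input of each component below. Continue down the tree.
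\end{proof}

\subsection{Charts}\label{chartsec}

Let $Q$ be a box, let $b\in Q$, and let $x$ be a labelled building of type $f:T'\to T$. We describe a \emph{chart} at $(b,x)$.

On each irreducible component choose a coordinate $z$ which sends the special point leading toward the input to $\infty$, and two other special points or anchors to $0$ and $1$. Nearby stable curves are obtained by moving the remaining points, whose positions we collect in $p$, and by gluing $z-p_j=\varepsilon z'$ at each node and interior edge. Here $p_j$ is the special point on the upper component and $z'$ is the coordinate on the lower one. The parameters $(p,\varepsilon)$ are holomorphic coordinates on Deligne--Mumford space.

Around the special points take small disjoint cylinders
\[
z-p_j=e^{\zeta+s+it}\quad(s\leq0),\qquad z'=e^{\zeta'+s+it}\quad(s\geq0).
\]
At a puncture, $x$ is asymptotic to a trivial cylinder $(a+Ls,\gamma(t))$. Choose the imaginary parts of $\zeta,\zeta'$ so that $t=0$ is the marker at an external edge, and so that $t$ is preserved by the matching isomorphism at an interior edge. Let $\Sigma$ be the compact surface left after removing the open cylinders. For each symplectization vertex $v$ fix a point $q_v$ in the interior of its part of $\Sigma$, away from the anchors, and normalize the translation by putting $u(q_v)$ at height zero.

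The parameters of the chart are divided into two groups.
\begin{itemize}
\item The \emph{gluing parameter} $g$ consists of a point of $G_f$, the numbers $\varepsilon$ at the nodes, and those coordinates of $Q$ which at $b$ lie at an endpoint. Its value at $(b,x)$ is written $0$.
\item The parameter $y$ consists of $p$, the numbers $\zeta,\zeta'$ at the punctures, the other coordinates of $Q$, and $\tau$ if $\s(T')$ is an open interval.
\end{itemize}
At an interior edge $e$ we put
\begin{equation}\label{epsilon}
\varepsilon=e^{\zeta-\zeta'-\ell_e},\qquad \ell_e=g_e/L+\text{const},
\end{equation}
where $\ell_e$ is the neck length for which the two trivial cylinders coincide in the glued target. Thus $(g,y)$ determines a domain and a target. Identify the thick part of this domain with $\Sigma$ by diffeomorphisms which depend smoothly on $y$ and preserve the anchors, the $z$-coordinates of the $q_v$, and the cylindrical coordinates near $\partial\Sigma$. A nearby building is \emph{presented} by $(g,y,u)$ if it has this domain and target, has the discrete data inherited from $x$, and restricts on $\Sigma$ to $u$, with the $u(q_v)$ at height zero.

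The \emph{strata} of $Q\times Z(T)$ are obtained by fixing an open face of $Q$, the type $T'$, and the number $k$ of nodes. In a chart, the stratum of the center is given by $g=0$. Its \emph{expected dimension} is the dimension of the face plus $\vdim T'-2k$.

\section{Perturbations}

In this section we define the complex of cubes of perturbations and prove that it is acyclic.

\subsection{Multisections}

A family $F_g$ of maps from a ball in a Hilbert space to a Hilbert space is \emph{uniform} if the $F_g$ are $C^3$, their derivatives up to order three are uniformly bounded, and $g\mapsto F_g$ is continuous in the supremum norm. By interpolation, $g\mapsto F_g$ is then continuous in the $C^2$ norm on any smaller ball. Composites of uniform families are uniform.

\begin{definition}\label{pertdef}
A \emph{perturbation} on an open subset of $Q\times\tilde U_D$ assigns to each $(b,x)$ a $(0,1)$-form $\nu(b,x)$ on the domain, with values in the pulled back tangent bundle of the target. We require the following near every point.
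\begin{enumerate}
\item The form $\nu$ vanishes on a fixed neighborhood of the special points in the universal curve.
\item In every chart with $\Sigma$ sufficiently large, $\nu$ is given on presented buildings by
\[
\nu(z)=N_g\bigl(\Phi_g(y,u),z,u(z)\bigr)^{0,1}\qquad(z\in\Sigma).
\]
Here $\Phi_g$ is a uniform family of maps to some $\RR^m$, with $u$ ranging over a ball in $H^5(\Sigma)$. The term $N_g$ is a $1$-form on $\Sigma$ with values in the tangent bundle of the target. It vanishes near $\partial\Sigma$, is smooth in its three arguments, and is continuous in $g$ together with all these derivatives.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{multisection} $\Lambda$ on an open subset of $Q\times Z(T)$ assigns to each point a finite formal convex combination, with positive rational weights, of germs of perturbations. These germs are its \emph{branches}. Locally $\Lambda$ must be given by one fixed combination of perturbations. It must be compatible with changes of labelling and of $D$, and invariant under changes of the asymptotic markers.
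\end{definition}

Multisections can be multiplied by smooth functions on $Q$, restricted to faces of $Q$, and pulled back along $Z(T')\to Z(T)$. They are added by choosing branches independently and multiplying weights. In the same way, multisections on the pieces of a concatenation have a product, which descends through \eqref{product} by invariance under changes of markers. These operations preserve Definition \ref{pertdef}, because a chart on a stratum is part of a chart on the whole space, and a chart on a concatenation is a product of charts.

\subsection{Local structure of solution spaces}

A \emph{solution} of a perturbation $\nu$ is a point with $\bar\partial u+\nu=0$. We write $\Sol(\Lambda)\subseteq Q\times Z(T)$ for the set of points which solve some branch of $\Lambda$.

The \emph{linearization} at a solution is the derivative of $\bar\partial+\nu$ along its stratum. It is the operator of (C), with the directions of the face of $Q$ added, plus terms of order zero or finite rank whose values are supported away from the special points. So it is Fredholm, its index is the expected dimension, and its cokernel is spanned by smooth forms supported away from the special points. Scaling away the additional terms identifies its orientation line, for buildings without nodes, with the product of $\oo_{T'}$ and the orientation line of the face. The solution is \emph{regular} if the linearization is surjective.

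\begin{theorem}\label{local}
The set of solutions of a perturbation is closed. At a solution $(b,x)$, in a chart with $\Sigma$ sufficiently large, there is a uniform family $F_g$ with $F_0(0)=0$ and the following properties.
\begin{enumerate}
\item A neighborhood of $(0,0)$ in $\{(g,\xi):F_g(\xi)=0\}$ is homeomorphic to a neighborhood of $(b,x)$ in the space of labelled solutions, and $g$ determines the stratum.
\item At a zero, $dF_g$ has the same kernel and cokernel as the linearization restricted to variations which fix $g$. This remains true if some coordinates of $Q$ are held fixed.
\item Suppose that $x$ has no nodes, that its stratum has codimension one and expected dimension zero, and that $(b,x)$ is regular. Then the nearby solutions form a half-open arc of regular solutions. The orientation of this arc given by a generator $o$ of $\oo_Q\otimes\oo_T$ induces on its endpoint the sign given by the boundary orientation $\partial o$.
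\end{enumerate}
\end{theorem}

\begin{proof}
See \S\ref{gluingsec}.
\end{proof}

\begin{corollary}\label{cor}
The space $\Sol(\Lambda)$ is locally compact, Hausdorff, and locally second countable. For each branch, surjectivity of the linearization is an open condition on solutions, also when some coordinates of $Q$ are held fixed. Near a regular solution, the solutions in its stratum form a $C^3$ manifold of the expected dimension.
\end{corollary}

\begin{proof}
The operator $dF_0(0)$ is Fredholm. Solving the equation modulo a complement of its image, by the contraction principle with parameter $g$, identifies the zero set near $(0,0)$ with a closed subset of a neighborhood of $(0,0)$ in the product of the space of gluing parameters with $\ker dF_0(0)$. Locally, $\Sol(\Lambda)$ is a finite union of images of such sets. The other assertions follow from the norm continuity of $dF_g(\xi)$ and the implicit function theorem.
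\end{proof}

\begin{lemma}[Continuation]\label{continuation}
Let $S$ be a locally compact Hausdorff space with a continuous map to a finite-dimensional vector space $E$. Let $K$ be compact and open in the fiber $S_0$. Then for small $e\in E$ there are compact open sets $K_e\subseteq S_e$, with $K_0=K$, which lie in any given neighborhood of $K$ once $e$ is small enough and contain all points of $S_e$ in a fixed neighborhood of $K$. Two such families agree for small $e$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $W$ of $K$ with $W\cap S_0=K$, and put $K_e=W\cap S_e$. For any open neighborhood $W'$ of $K$, the compact set $W\setminus W'$ misses $S_0$, and hence misses $S_e$ for small $e$. Taking $W'$ to be the interior of $W$ shows that $K_e$ is open in $S_e$. Uniqueness follows from the two stated properties.
\end{proof}

\subsection{Cubes}

\begin{definition}\label{cubedef}
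An \emph{$n$-cube} on $T$ is a pair $\sigma=(\Lambda,K)$. Here $\Lambda$ is a multisection on an open subset of $[0,1]^n\times Z(T)$, and
\[
K\subseteq\Sol(r\Lambda)\subseteq[0,1]_r\times[0,1]^n\times Z(T)
\]
is compact, open in $\Sol(r\Lambda)$, and invariant under changes of markers. We require
\[
K\cap\{r=0\}=[0,1]^n\times\Mbar(T).
\]
Only the germ of $\Lambda$ along $K$ is retained. The \emph{solutions of $\sigma$} are the points of $K\cap\{r=1\}$. The cube is \emph{regular} if, in every stratum of $[0,1]^n\times Z(T)$ of expected dimension at most one, its solutions are regular for every branch which they solve.
\end{definition}

By (A), the zero multisection with $K=[0,1]\times\Mbar(T)$ is a $0$-cube $\sigma_0$, usually not regular. Cubes can be restricted to faces and pulled back along morphisms $f:T'\to T$. Cubes on the pieces of a concatenation have a product, whose compact set is the fiber product of the $K$'s over $r$, taken modulo changes of markers at the junctions.

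All three operations preserve regularity. For products, consider a stratum of expected dimension at most one. Either some factor has negative expected dimension, and so has no solutions, or every factor has expected dimension zero or one and is regular.

Let $C_n(T)$ be the vector space generated by regular $n$-cubes with an orientation of $[0,1]^n$. We impose that reversing the orientation reverses the sign, and that oriented cubes related by a symmetry of $[0,1]^n$ are equal. The differential is the sum of the oriented facets. A cube which is independent of one coordinate is invariant under a reflection, and so is zero.

\subsection{Existence of perturbations}

\begin{proposition}\label{enough}
Let finitely many cubes $(\Lambda_j,K_j)$ on $T$ be given, and let $\mathcal K\subseteq Z(T)$ be the compact set of buildings which occur in the $K_j$. There are a finite-dimensional vector space $E$ and a multisection $\Xi(e)$ defined near $\mathcal K$, with branches linear in $e\in E$, such that the following holds. At every point of $K_j$, for every branch of $r\Lambda_j+\Xi(e)$ solved there at $e=0$, the linearization in the variables $(x,e)$ is surjective.
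\end{proposition}

\begin{proof}
The required property is open on $K_j$ by Corollary \ref{cor}, and it persists when further summands are added to $E$ and $\Xi$. By compactness it suffices to achieve it at one point $(r,b,x)$. Choose $D$ with $x\in U_D$, and keep only the part of $U_D$ with the same numbers of anchors as $x$.

\emph{The forms.} Choose finitely many smooth forms, supported away from the special points, which span the cokernels at $x$ of all the relevant branches. For each labelling of $x$, the graph of the map is embedded in the product of $\Cbar$ with the target, or with $Y$ at a symplectization vertex. So each chosen form can be written as $((\phi,u)^*\beta)^{0,1}$, where $\beta$ is a field of $1$-forms on $\Cbar$ with values in the tangent bundle of the target, vanishing near the special points. Let $E$ be the span of the fields so obtained for all labellings.

\emph{The cutoff.} Let $\mathcal K_0\subseteq\mathcal K$ be the finite set of buildings which differ from $x$ only in their discrete data. Choose a compact neighborhood $\mathcal K_1\subseteq U_D$ of $\mathcal K_0$ in $\mathcal K$, invariant under changes of markers. Fix a labelling $\tilde x$ of $x$. By Lemma \ref{anchors}(ii) and compactness, some finite list $I$ of observables separates $\tilde x$ from all labelled buildings over the frontier $\partial\mathcal K_1$ of $\mathcal K_1$ in $\mathcal K$. Choose a smooth function $\psi\geq0$ which is positive at $I(\tilde x)$ and vanishes near the values of $I$ over $\partial\mathcal K_1$. Let $\chi$ be the function on $U_D$ given by summing $\psi\circ I$ over all labellings. Then $\chi(x)>0$, and $\chi$ vanishes near $\partial\mathcal K_1$.

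On $U_D$, let $\Xi(e)$ be the average over all labellings, with equal weights, of the branches
\begin{equation}\label{branch}
\chi\cdot\bigl((\phi,u)^*e\bigr)^{0,1}.
\end{equation}
The compact sets $\mathcal K_1\cap\supp\chi$ and $\mathcal K\setminus\operatorname{int}\mathcal K_1$ are disjoint. Choose disjoint open neighborhoods $O_1\subseteq U_D$ and $O_2$ of them, invariant under changes of markers. Use \eqref{branch} on $O_1$, and zero on $O_2\cup(U_D\setminus\supp\chi)$. This defines $\Xi$ near $\mathcal K$, and at $x$ each of its branches spans the required cokernels.

\emph{Smoothness.} It remains to check Definition \ref{pertdef} for \eqref{branch}. Part (i) is clear. For (ii), take any chart at any point of $U_D$. If $\Sigma$ is large, its interior contains the intersections with $D$ and the supports of all the forms involved. Evaluation $H^5(\Sigma)\times\Sigma\to\RR$ is $C^3$, so by the implicit function theorem these intersections are $C^3$ functions of $(y,u)$, with bounded derivatives. The map $\phi|_\Sigma$ depends smoothly on them, on $y$, and on the numbers $\varepsilon$. By \eqref{epsilon} it is therefore smooth in $y$ and continuous in $g$. Hence each observable is a uniform family. Take $\Phi_g$ to consist of $y$, the intersections with $D$, and the finitely many observables which define $\chi$.
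\end{proof}

\subsection{Acyclicity}

\begin{proposition}\label{acyclic}
The map $C_\bullet(T)\to\QQ$ which sends each positively oriented $0$-cube to $1$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Take finitely many regular cubes, together with all their faces. Apply Proposition \ref{enough} to these cubes and to $\sigma_0$. For each $\sigma=(\Lambda,K)$ in the collection, consider the multisection
\begin{equation}\label{cone}
a\Lambda(b)+(1-a)\Xi(e),\qquad(a,b)\in[0,1]\times[0,1]^n.
\end{equation}
At $e=0$, its multiple by $r$ is $ra\Lambda$. So the preimage of $K$ under $(r,a,b,x)\mapsto(ra,b,x)$ is a compact open set of solutions. Continue this set to small $e$ by Corollary \ref{cor} and Lemma \ref{continuation}.

We now use uniqueness of continuation, for finitely many cubes and small $e$. The continued set is invariant under changes of markers. It is unchanged at $r=0$ and at $a=1$, where the equation does not involve $e$. It is compatible with faces and symmetries in $b$. At $a=0$ it is the product of $[0,1]^n$ with the continuation of $[0,1]\times\Mbar(T)$ under $r\Xi(e)$. We thus obtain an $(n+1)$-cube $\cone\sigma$. Its facet $a=1$ is $\sigma$. Its facet $a=0$ is constant, with value a $0$-cube $p$ independent of $\sigma$. Its other facets are the cones on the facets of $\sigma$.

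We claim that these cubes are regular for almost every small $e$. At $a=1$ this holds by assumption. By Proposition \ref{enough} and Corollary \ref{cor}, the linearization of $a\Lambda+\Xi(e')$ in $(x,e')$ is surjective at all solutions near the compact set $K\times\{e'=0\}$. For small $e$ this includes all solutions of $\cone\sigma$, with $e'=(1-a)e$. So where $a<1$, the linearization of \eqref{cone} in $(x,e)$ is surjective. If we let $e$ vary, the solutions in strata of expected dimension at most one are therefore covered by countably many $C^3$ manifolds of dimension at most $\dim E+1$. By Sard's theorem almost every $e$ is a regular value of all their projections to $E$. This proves the claim. The same argument for $\sigma_0$ at $a=0$ shows that $p$ is regular, so $C_0(T)\to\QQ$ is onto.

Constant cubes of positive dimension are zero. Hence
\[
\partial\cone\sigma=\sigma-\cone\partial\sigma\quad(n>0),\qquad \partial\cone\sigma=\sigma-p\quad(n=0).
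\]
Applying this to the cubes of a cycle in the kernel of $C_\bullet(T)\to\QQ$ shows that the cycle is a boundary.
\end{proof}

\section{Virtual moduli counts}

In this section we prove Theorem \ref{main}.

\subsection{The complexes $B(T)$}

Let $B(T)$ be generated by triples $[f,\sigma,o]$, where $f:T'\to T$ is a morphism, $\sigma$ is a regular $n$-cube on $T'$, and $o$ is a generator of $\oo_{[0,1]^n}\otimes\oo_{T'}$. The degree of this triple is $n+\vdim T'$. Reversing $o$ reverses the sign, and triples related by an isomorphism over $T$ or a symmetry of the cube are equal. Define
\begin{equation}\label{differential}
\partial[f,\sigma,o]=\sum_{\text{facets }\sigma'}[f,\sigma',\partial o]+\sum_{\substack{h:T''\to T'\\\codim h=1}}\frac1{|\Aut h|}[fh,h^*\sigma,\partial o],
\end{equation}
where $\partial o$ is in each case the boundary orientation. The second sum is finite by (A).

We have $\partial^2=0$. Terms involving a facet cancel in pairs, because contractions with two normals anticommute. The other terms form a sum over the groupoid of composable pairs of morphisms of codimension one, each pair weighted by the inverse order of its automorphism group. Grouping pairs by their composite $k$ turns this into
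\begin{equation}\label{cancel}
\sum_{\codim k=2}\frac1{|\Aut k|}\sum_{k=h_1h_2}[fk,k^*\sigma,\partial_{h_2}\partial_{h_1}o],
\end{equation}
and each inner sum vanishes by Lemma \ref{corners}.

A morphism $f:T'\to T$ gives a chain map $f_*:B(T')\to B(T)$ by composition. If $T$ is a concatenation of objects $T_i$, the product of cubes gives a map
\[
\times:\bigotimes_iB(T_i)\to B(T).
\]
It is a chain map, since a morphism of codimension one into a concatenation is a morphism of codimension one into exactly one piece, with the same automorphism group. These products are associative, graded commutative, and compatible with the maps $f_*$. An empty product is the unique $0$-cube on a point.

Let $\bar B(T)$ be the complex defined in the same way without cubes. It is generated by pairs $[f,o]$, and its differential is the second sum in \eqref{differential}. Let $\pi:B(T)\to\bar B(T)$ forget $\sigma$ if it is a $0$-cube, and vanish on all other generators. It is a chain map which respects pushforwards and products.

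\begin{lemma}\label{kernel}
The map $\pi$ is surjective and its kernel is acyclic.
\end{lemma}

\begin{proof}
Filter both complexes by $\codim f$. The filtration is finite by (A). On associated graded complexes, $\pi$ is the sum over $f$ of the maps
\[
(C_\bullet(T')\otimes\oo_{T'})_{\Aut f}\to(\QQ\otimes\oo_{T'})_{\Aut f}.
\]
These are surjective quasi-isomorphisms by Proposition \ref{acyclic}, since coinvariants under a finite group are exact over $\QQ$.
\end{proof}

\subsection{Counting solutions}

Let $[f,\sigma,o]$ have degree zero. By regularity, all solutions of $\sigma$ lie in the top stratum, so they have no nodes and no automorphisms. They are isolated, and hence finite in number. Let $\#[f,\sigma,o]\in\QQ$ be the sum, over the solutions and the branches which they solve, of the weight of the branch times the sign given by $o$. Put $\#=0$ in other degrees. Clearly $\#\circ f_*=\#$.

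\begin{lemma}\label{stokes}
We have $\#\circ\partial=0$. If $T$ has factors $T_i$ and $z_i\in B(T_i)$, then
\[
\#(z_1\times\cdots\times z_m)=\frac1{d(T)}\prod_i\#z_i.
\]
\end{lemma}

\begin{proof}
Let $[f,\sigma,o]$ have degree one, and let $S$ be the compact set of solutions of $\sigma$. Strata with nodes, and strata of codimension at least two, have negative expected dimension and so miss $S$. The points of $S$ in strata of codimension one form a finite set $\partial S$. By Theorem \ref{local}, $S$ is locally a finite union of weighted oriented arcs, one for each solved branch, whose only endpoints are the points of $\partial S$.

In particular $S$ has covering dimension at most one. So $H^2_c(W;\QQ)=0$ for open $W\subseteq S$, and by Mayer--Vietoris $W\mapsto H^1_c(W;\QQ)^\vee$ is a sheaf. The weighted fundamental classes of the local arcs agree as germs on overlaps. They therefore patch to a functional on $H^1_c(S\setminus\partial S;\QQ)$. Evaluate it on the image of $1\in H^0(\partial S;\QQ)$ under the connecting map. The result is the weighted signed number of endpoints. It is zero, because $1$ extends to $S$.

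By Theorem \ref{local}(iii), the endpoints lying over a facet $\sigma'$ contribute $\#[f,\sigma',\partial o]$. The endpoints of type $h:T''\to T'$ are the solutions of $h^*\sigma$ modulo $\Aut h$. This group acts freely by Lemma \ref{anchors}(iv), so they contribute $\#[fh,h^*\sigma,\partial o]/|\Aut h|$. Comparing with \eqref{differential} gives $\#\circ\partial=0$.

For the product formula, take the $z_i$ to be generators. Both sides vanish unless the degrees sum to zero. They also both vanish if some $z_i$ has negative degree, since it then has no solutions. In the remaining case all degrees are zero. The solutions of the product are then tuples of solutions modulo $\prod_e\ZZ/d_e$, which acts freely by Lemma \ref{anchors}(iv), and weights and signs multiply.
\end{proof}

\subsection{Sets $\Theta$}\label{thetasec}

Suppose that for each maximal $T$ we are given a linear map $\theta_T:\oo_T\to B(T)$, with values in degree $\vdim T$, naturally under isomorphisms of $T$. For an arbitrary $T$ with factors $T_i$, define $\theta_T$ to be the product of the $\theta_{T_i}$, using $\oo_T=\bigotimes_i\oo_{T_i}$. By naturality this does not depend on the order of the factors or on the basepoints chosen when cutting edges.

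\begin{definition}\label{thetadef}
The set $\Theta(\D)$ consists of all such families, indexed by the maximal objects for $\D$ and for its boundary data, which satisfy
\begin{equation}\label{coherence}
\pi\theta_T(o)=[\id,o],\qquad
\partial\theta_T(o)=\sum_{\substack{f:T'\to T\\\codim f=1}}\frac1{|\Aut f|}f_*\theta_{T'}(\partial_fo).
\end{equation}
We define $\#\Mbar(T)^\vir_\theta=\#\circ\theta_T$.
\end{definition}

If \eqref{coherence} holds for the factors of $T$, then it holds for $T$. This follows from the Leibniz rule, associativity, and the compatibility of products with pushforward.

\begin{proposition}\label{extend}
Every family satisfying \eqref{coherence} for the boundary data of $\D$ extends to an element of $\Theta(\D)$. In particular, $\Theta_\I$ is non-empty.
\end{proposition}

\begin{proof}
Let $N(T)$ be the largest codimension of a morphism into $T$, which is finite by (A). We define $\theta_T$ for maximal $T\in\SSS(\D)$ by induction on $N(T)$. If $T'\to T$ has positive codimension, every factor $T_i'$ of $T'$ has $N(T'_i)\leq N(T')<N(T)$. So $\theta_{T'}$ is already defined and satisfies \eqref{coherence}.

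Let $y(o)$ be the right side of the second equation in \eqref{coherence}. Applying that equation to each $T'$ expresses $\partial y(o)$ as a sum over composable pairs, which cancels as in \eqref{cancel}. Applying the first equation to each $T'$ gives $\pi y(o)=\partial[\id,o]$.

Now use Lemma \ref{kernel}. Choose $z$ with $\pi z=[\id,o]$. Then $y(o)-\partial z$ is a cycle in $\ker\pi$, so it equals $\partial z'$ for some $z'\in\ker\pi$. The map $o\mapsto z+z'$ satisfies \eqref{coherence}. Both equations are $\Aut T$-equivariant, so we may average this map over $\Aut T$. Let $\theta_T$ be the average, and transport it to the objects isomorphic to $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The counts are rational and $\Aut T$-invariant by construction. The definitions of $B(T)$, $\#$ and $\Theta(\D)$ involve no choices, which gives (i). The forgetful maps restrict $\theta$ to the boundary data, and Proposition \ref{extend} gives (ii). Property (iii) holds because $\#$ vanishes outside degree zero. The product formula in (v) is the second part of Lemma \ref{stokes}. The master equation follows by applying $\#$ to \eqref{coherence} and using the first part of that lemma.

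For (iv), the count of an empty moduli space is zero by definition. Suppose that $\Mbar(T)$ is non-empty and weakly regular with $\vdim T=0$. Then $\sigma_0$ is a regular cube. Strata of negative expected dimension are empty, so every effective $T'\to T$ is an isomorphism. Hence $\theta_T(o)-[\id,\sigma_0,o]$ is a cycle in $\ker\pi$. It is a boundary by Lemma \ref{kernel}, so Lemma \ref{stokes} gives $\#\theta_T(o)=\#[\id,\sigma_0,o]$. This is the signed number of points of $\Mbar(T)$.
\end{proof}

\section{Gluing}\label{gluingsec}

In this section we prove Theorem \ref{local}. We first describe all small solutions on a neck by their boundary values. The equation on the whole building then becomes an equation on the fixed compact surface $\Sigma$.

\subsection{Necks}

Near a node of $x$, let $w\in\RR^{2n}$ be a coordinate on the target centered at its image. Near a puncture with asymptotic cylinder $(a+Ls,\gamma(t))$, write maps as
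\[
\bigl(a+L(s+w_1),\ \mathcal E(t+w_2,w')\bigr),\qquad w=(w_1,w_2,w')\in\RR^2\oplus\RR^{2n-2}.
\]
Here $\mathcal E$ parameterizes a tubular neighborhood of $\gamma$, with $\mathcal E(t,0)=\gamma(t)$ and with normal derivative a unitary trivialization of the contact distribution along $\gamma$. In both cases the Cauchy--Riemann equation takes the form
\begin{equation}\label{neckeq}
\partial_sw+J(t,w)\partial_tw+R(t,w)=0.
\end{equation}
It is solved by the small constants in a subspace $V$, namely $V=\RR^{2n}$ at a node and $V=\RR^2\oplus0$ at a puncture. Its linearization at $0$ is $\partial_s+A$, where $A$ is a self-adjoint elliptic operator on $S^1$. At a node, $A=J(0)\partial_t$. At a puncture, $A$ is the sum of $i\partial_t$ on $\RR^2$ and the asymptotic operator of $\gamma$. By non-degeneracy, $\ker A=V$ in both cases.

Let $\Pi_\pm$ be the positive and negative spectral projections of $A$, with images $H_\pm\subseteq H^{9/2}(S^1)$. Fix $0<\delta<\delta'$ smaller than $\delta_0$ and than the absolute values of the nonzero eigenvalues of $A$.

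On $[0,\ell]\times S^1$ use the weight $e^{\delta\min(s,\ell-s)}$. Write $w=c+v$, where $c\in V$ is the $V$-component of the mean of $w$ over the circle $s=\ell/2$. Let $W_\ell$ be the space of such $w$, with norm given by $|c|$ and the weighted $H^5$ norm of $v$. For $\ell=\infty$ use the two half-cylinders $[0,\infty)\times S^1$ and $(-\infty,0]\times S^1$, with weight $e^{\delta|s|}$ and a common limit $c$. In that case $v(\ell)$ denotes the boundary value on the second half-cylinder.

\begin{lemma}\label{neck}
There are balls about $0$ in $V\oplus H_+\oplus H_-$ and in $W_\ell$, with radii independent of $\ell\in[10,\infty]$, with the following property. For each $d$ in the first ball, \eqref{neckeq} has exactly one solution in the second with
\[
(c,\Pi_+v(0),\Pi_-v(\ell))=d.
\]
The boundary values $\rho_\ell(d)=(w(0),w(\ell))\in H^{9/2}(S^1)^2$ of this solution form a uniform family in $\ell$.
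\end{lemma}

\begin{proof}
Let $\Psi_\ell(w)$ consist of the left side of \eqref{neckeq}, in the weighted $H^4$ space, together with $(c,\Pi_+v(0),\Pi_-v(\ell))$. The left side of \eqref{neckeq} vanishes when $v=0$, the weight is at least one, and $H^4$ is an algebra on each unit cylinder. So all derivatives of $\Psi_\ell$ are bounded on a small ball, independently of $\ell$.

To invert $d\Psi_\ell(0)$, expand $(\partial_s+A)v=\eta$ in eigenfunctions of $A$. Integrate the positive modes from $s=0$, the negative modes from $s=\ell$, and the zero modes from $s=\ell/2$ (from infinity if $\ell=\infty$). After conjugation by the weight, each integral kernel is bounded by $e^{-\kappa|s-s'|}$ for a fixed $\kappa>0$. For nonzero modes this follows from the choice of $\delta$. For zero modes it holds because the weight increases toward the middle. This gives a weighted $L^2$ bound independent of $\ell$. Summing the elliptic estimates on unit cylinders, with the spectral boundary conditions at the two ends, improves it to an $H^5$ bound. The inverse function theorem now gives the solutions, with bounds on all derivatives in $d$ which are independent of $\ell$.

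It remains to prove continuity in $\ell$ in the supremum norm. Near a finite $\ell$, identify the cylinders by stretching the middle, keeping the two ends fixed. The equation then depends smoothly on $\ell$, and so does its solution. At $\ell=\infty$, apply the first part of the proof with $\delta'$ in place of $\delta$, shrinking the ball of data if necessary. The solution $(c+v_+,c+v_-)$ is then uniformly bounded for the stronger weight. Cut off $v_\pm$ on the intervals at distance between one and two from the middle of $[0,\ell]$, and join the two halves. The result has boundary values $\rho_\infty(d)$, and $\Psi_\ell$ sends it to $(O(e^{-(\delta'-\delta)\ell/2}),d)$. Since $\Psi_\ell^{-1}$ is uniformly Lipschitz,
\[
\rho_\ell(d)-\rho_\infty(d)=O(e^{-(\delta'-\delta)\ell/2})
\]
uniformly in $d$.
\end{proof}

At a node, the two ends of the neck are also rotated relative to each other by $\arg\varepsilon$. Equation \eqref{neckeq} is then independent of $t$, so all the estimates are uniform in this angle. For finite $\ell$ a change of angle is absorbed by twisting the middle of the neck. Thus $\rho$ is a uniform family in $\varepsilon\in\CC$. Dependence of $J$ on $\tau$ only adds a smooth parameter.

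At interior edges and external punctures we always take $c=0$, since variations of $\zeta,\zeta'$ take the place of these constants. At an external puncture we use only one of the two half-cylinders.

\subsection{The gluing map}

Let $x$ be holomorphic near its special points. By (B), we can take $\Sigma$ so large that the restrictions of $x$ to the cylinders lie well inside the balls of Lemma \ref{neck}. Let $\xi=(y,u,d)$, where $u\in H^5(\Sigma)$ and $d$ collects the data of all the necks and ends. We center $\xi$ at its value for $(b,x)$. Define
\[
F_g(y,u,d)=\Bigl(\bar\partial u+N_g(\Phi_g(y,u),\cdot,u)^{0,1},\quad u|_{\partial\Sigma}-\rho_g(d),\quad\text{normalizations}\Bigr).
\]
The first entry lies in $H^4(\Sigma)$ after the usual trivialization by an exponential map and parallel transport. The second lies in $H^{9/2}(\partial\Sigma)$, with $u$ written in the coordinates $w$. The normalizations are the finitely many equations which say that $u$ sends the anchors to $D$ and the points $q_v$ to height zero. By Definition \ref{pertdef} and Lemma \ref{neck}, $F_g$ is a uniform family.

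A zero of $F_g$ gives solutions on $\Sigma$ and on the necks which agree along $\partial\Sigma$. Their union is locally in $W^{1,p}$ with $p>2$, and it solves a Cauchy--Riemann equation with a smooth inhomogeneous term. It is therefore smooth, and it defines a labelled solution presented by $(g,y,u)$. By elliptic regularity and Lemma \ref{neck}, this solution depends continuously on $(g,\xi)$.

Conversely, let $(b_i,x_i)\to(b,x)$ be labelled solutions. We recover their parameters in order. The domain determines $(p,\varepsilon)$, and the heights of the points $q_v$, together with $\tau$, determine the point of $G_f$. By Definition \ref{pertdef}(i), the $x_i$ are holomorphic on the necks. Stokes' theorem bounds their Hofer energy there, and shows that their $d\lambda$-area is small away from long initial segments at the two ends. So (B) applies.

Consider a glued edge. By (B), $x_i$ is exponentially close on the neck to a trivial cylinder. Since $x_i\to x$ on compact sets, this cylinder converges to the asymptotic cylinder of $x$ when viewed from either side. Comparing the two views shows that \eqref{epsilon} holds up to a factor $e^{o(1)}$ and a root of unity. The root of unity is $1$, by convergence of the gluing angle to the matching isomorphism. There is thus a unique small change of $\zeta-\zeta'$ which makes \eqref{epsilon} exact.

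It remains to choose a common shift of $\zeta$ and $\zeta'$. A small shift changes the mean $c\in V\cong\CC$ by the same amount, up to an error with small derivative. So a unique small shift gives $c=0$. At an unglued puncture, the condition $c=0$ determines $\zeta$ directly, and convergence of the discrete data shows that the markers and matchings are the inherited ones. At a node no normalization is needed.

Because $\delta<\delta_0$, (B) and convergence on compact sets show that the restrictions of $x_i$ to the necks lie in the balls of Lemma \ref{neck} for large $i$. They are therefore the solutions given by that lemma, with data converging to those of $x$. Hence $(b_i,x_i)$ comes from a zero $(g_i,\xi_i)\to(0,0)$.

A limit of solutions is holomorphic near its special points, so this argument applies to it and gives $F_0(0)=0$. Thus the set of solutions is closed. When $(b,x)$ is a solution, the same recipe recovers $(g,\xi)$ from the labelled building, so the gluing map is injective near $(0,0)$. We have also shown that it takes neighborhoods of $(0,0)$ to neighborhoods of $(b,x)$. We show next that $dF_0(0)$ is Fredholm, so the zero set is locally compact. A continuous injection from a compact space to a Hausdorff space is an embedding, and Theorem \ref{local}(i) follows.

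\subsection{Linearization}

At a zero of $F_g$, consider the linearization on the whole building, restricted to variations which fix $g$. Its domain consists of variations of $y$ and of the map, subject to the normalizations at the anchors and the $q_v$ and to $c=0$ on the Reeb necks and ends. For $g=0$ these conditions only remove reparameterizations and translations, so we obtain the full linearization along the stratum. The weights at the nodes do not affect the kernel or cokernel. Indeed, exponential convergence on a cylinder implies $W^{1,p}$ regularity on the disc for some $p>2$, and elliptic regularity then applies.

The derivative of $\Psi_\ell$ is invertible at each neck solution. So the inhomogeneous linearized equation can always be solved on the necks, and its solutions there are parameterized by variations of $d$. What remains is to solve the equation on $\Sigma$ with matching boundary values, and this is the operator $dF_g$. No regularity is lost in cutting: a solution whose right side is $H^4$ on each side of $\partial\Sigma$ is $H^5$ on each side, by tangential difference quotients and the equation. Finally, any discrepancy of boundary values in $H^{9/2}(\partial\Sigma)$ can be removed by an $H^5$ variation on $\Sigma$. Hence the two operators have the same kernel and cokernel. The argument is unchanged if coordinates of $Q$ are held fixed. This proves Theorem \ref{local}(ii).

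\subsection{Orientations}

In the situation of Theorem \ref{local}(iii), $dF_0(0)$ is invertible, and $g$ ranges over a half-open interval by Lemma \ref{corners}. By the contraction principle the zeros form the graph of a continuous function $\xi(g)$, along which $dF_g$ is invertible. This gives the half-open arc of regular solutions. At its interior points, the tangent line to the arc projects isomorphically to the line of variations of $g$.

By (ii), the orientation line of $dF_g$ is the line $\oo^\circ$ of the Cauchy--Riemann operator on the glued domain, tensored with lines which do not depend on $g$. These come from the heights of the $q_v$ and from the variations of $b$ and $\tau$ contained in $y$. The remaining finite-dimensional corrections are complex vector spaces, and so are canonically oriented. Norm continuity of $dF_g$ identifies these orientation lines for all $g$ near $0$, and under this identification the sign of the invertible operator $dF_g$ is constant.

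This identification is the linear gluing isomorphism of (C). To see this, scale away the terms coming from $\nu$, and add finitely many forms supported in $\Sigma$ to make the operator at $g=0$ surjective. The kernels then vary continuously in $g$. A kernel element at $g=0$ is continued to one which is close to it on $\Sigma$. By the proof of Lemma \ref{neck}, the continued element is close on each neck to the cut-off and joined element. So continuation agrees up to $o(1)$ with pregluing followed by projection to the kernel, which is the definition of linear gluing.

Thus the arc is oriented by the sign of its endpoint together with the line of variations of $g$, through the identification $\oo_T=\oo_{G_f}\otimes\oo_{T'}$, or through its analogue for a facet of $Q$. This is the identification which defines the boundary orientation. The proof of Theorem \ref{local}, and with it that of Theorem \ref{main}, is complete. \qed

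\end{document}
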